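# Small braidings and quantum moment maps from the tensor–Hom adjunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of both main theorems of Franke, Runkel and Schomerus [FRS, Theorems 1.1 and 1.2]. For the first, one vanishing lemma shows that an intertwiner with the correct leading term is unique, and the small braiding axioms follow. We also construct these intertwiners without the $R$-matrix. For the second, the moment map equation is the naturality of the double braiding with respect to evaluation.

## 1. Statements and previous work

Let $\mathcal C$ be a full monoidal subcategory of $\mathcal D$. We suppress associators and write $X$ for $\mathrm{id}_X$. A *small braiding* is a family of isomorphisms $c_{X,Y}:X\otimes Y\to Y\otimes X$, defined when $X$ or $Y$ lies in $\mathcal C$, and natural on $\mathcal C\times\mathcal D$ and on $\mathcal D\times\mathcal C$, such that
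$$c_{X\otimes Y,Z}=(c_{X,Z}\otimes Y)(X\otimes c_{Y,Z}),\qquad c_{Z,X\otimes Y}=(X\otimes c_{Z,Y})(c_{Z,X}\otimes Y)\tag{1}$$
whenever $Z\in\mathcal C$ or $X,Y\in\mathcal C$. These are the four hexagons of [FRS]. We write their two families, which must agree on $\mathcal C\times\mathcal C$, as one.

Fix a complex semisimple Lie algebra $\mathfrak g$ with Cartan matrix $\mathsf A$. The remaining definitions are recalled in §2 and §5.

**Theorem A.** *Let $q\in\mathbb C^\times$ not be a root of unity. Let $\mathcal C$ be the category of finite-dimensional type 1 $U_q\mathfrak g$-modules, and $\mathcal D$ the category of all weight modules of the unrolled quantum group $U_q^H\mathfrak g$. Then*
$$c_{X,Y}=s\circ q^{\sum_{i,j}d_i(\mathsf A^{-1})_{ij}H_i\otimes H_j}\circ R$$
*is a small braiding on $\mathcal C\hookrightarrow\mathcal D$, where $s$ is the flip and $R$ is the $R$-matrix.*

**Theorem B.** *Let $V$ be a topologically free $U_\hbar\mathfrak g$-module, and let $(\mathcal L,i_U)$ be the coend of $U^*\otimes U$ over the topologically free modules $U$ of finite rank. Then*
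$$\big(\mu\, i_U(f\otimes u)\big)(v)=(f\otimes V)\,c_{V,U}\,c_{U,V}(u\otimes v)$$
*defines a quantum moment map $\mu:\mathcal L\to\operatorname{End}_{\mathbb C[[\hbar]]}(V)$.*

### Previous proofs

In [FRS], Theorem A is obtained by adapting the finite-dimensional case [KS, Prop. 8.19]. Invertibility and the hexagons are taken from [KS, Thm. 8.18]. The simplest complete argument I know behind that citation is due to Drinfeld, Lusztig and Tanisaki; see [Lu, Chs. 4, 32] and [Ja, Chs. 6–7]. It builds $R$ from dual bases for a nondegenerate Hopf pairing. It then proves the intertwining relation and, separately, two coproduct formulas in a completed triple tensor product. Finally it commutes the Cartan factors through these formulas.

For Theorem B, [FRS] construct a half-braided algebra structure on $\operatorname{End}(V)$, using their appendix on closed categories and a calculation in components of the universal $R$-matrix. They then apply a correspondence between half-braided algebras and moment maps, adapted from [BBJ, JR].

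### What is new

1. Lemma 1 replaces the coproduct formulas. It gives naturality and all four hexagons at once. It also gives a stronger conclusion: each individual $c_{X,Y}$ is determined by its leading term. The proof of Theorem A in §3 uses only the relation defining $R$.
2. Section 4 constructs the same maps from the classification of finite-dimensional modules, without $R$. So the existence of the small braiding does not rest on a quoted theorem about $R$ either.
3. Theorem B is proved directly, with no half-braided algebras and no $R$-matrix components. The proof works for abstract small braidings.

Several ideas are borrowed. Deriving identities for the *universal* $R$-matrix from a uniqueness property appears in [KT]. Describing a braiding by its values on extremal vectors is standard. The action of $\mathcal L$ by double braiding, and its multiplicativity in braided categories, go back to Lyubashenko and Majid [Ly, Ma]. I do not recall Lemma 1 or the argument of §4 from the literature, but I was unable to search it.

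## 2. Notation for Theorem A

Let $\alpha_i$ be the simple roots and $P$ the weight lattice, and put $d_i=(\alpha_i,\alpha_i)/2$. Write $\nu>0$ if $\nu$ is a nonempty sum of simple roots. Fix $\log q$, and put $[z]_i=(q^{d_iz}-q^{-d_iz})/(q^{d_i}-q^{-d_i})$.

The Hopf algebra $\mathbf U=U_q^H\mathfrak g$ is obtained from $U_q\mathfrak g=\langle E_i,F_i,K_i^{\pm1}\rangle$ by adjoining primitive elements $H_i$. They commute with each other and with the $K_j$, and satisfy $[H_i,E_j]=\mathsf A_{ij}E_j$ and $[H_i,F_j]=-\mathsf A_{ij}F_j$. The $K_i$ are grouplike, and
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .$$

A *weight module* is a module $X=\bigoplus_{\lambda\in\mathfrak h^*}X_\lambda$ where $H_i$ and $K_i$ act on $X_\lambda$ by $\lambda(H_i)$ and $q^{(\lambda,\alpha_i)}$. A *type 1* module has such a decomposition for the $K_i$, with $\lambda\in P$. As $q$ is not a root of unity, the $K_i$-eigenvalues determine $\lambda\in P$. Letting $H_i$ act by $\lambda(H_i)$ therefore embeds $\mathcal C$ fully in $\mathcal D$. The embedding is monoidal because weights add.

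We use three elementary facts.

**Transposition.** Give $\operatorname{Hom}_{\mathbb C}(X,Y)$ the action $(h\cdot\phi)(x)=h_{(1)}\phi(S(h_{(2)})x)$. As for any Hopf algebra,
$$\operatorname{Hom}_{\mathbf U}(Z\otimes X,Y)=\operatorname{Hom}_{\mathbf U}\big(Z,\operatorname{Hom}_{\mathbb C}(X,Y)\big).$$

**The $\mathfrak{sl}_2$ formula.** If $x$ has weight $\xi$ and $E_ix=0$, then
$$E_iF_i^jx=[j]_i\,[\xi(H_i)-j+1]_i\,F_i^{j-1}x.\tag{2}$$

**Extremal weights.** Every nonzero object of $\mathcal C$ has a dominant weight. Indeed, take $x\neq0$ of maximal weight $\xi$, and the least $j$ with $F_i^jx=0$. Then (2) gives $\xi(H_i)=j-1\ge0$. Symmetrically, a minimal weight is antidominant.

Finally, we recall the two factors in Theorem A. Since $\sum d_i(\mathsf A^{-1})_{ij}\lambda(H_i)\xi(H_j)=(\lambda,\xi)$, the formula reads $c=\pi R$, where
$$\pi(x\otimes y)=q^{(\lambda,\xi)}\,y\otimes x\qquad(x\in X_\lambda,\ y\in Y_\xi).$$
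The $R$-matrix is the formal series $R=1+\sum_{\nu>0}R_\nu$, with $R_\nu\in(U_q\mathfrak n_+)_\nu\otimes(U_q\mathfrak n_-)_{-\nu}$, characterised by the degreewise relations
$$R\,\Delta E_i=(E_i\otimes K_i^{-1}+1\otimes E_i)R,\qquad R\,\Delta F_i=(F_i\otimes1+K_i\otimes F_i)R.\tag{3}$$
See [Lu, Thm. 4.1.2] or [Ja, §7.1], up to conventions. In conventions where the two legs of $R$ are reversed, exchange "raises" and "lowers" in §3.

## 3. Proof of Theorem A

Call a linear map $N:U\otimes X\to V\otimes Y$ *raising* if
$$N(U_\lambda\otimes X)\subset\bigoplus_{\nu>0}V_{\lambda+\nu}\otimes Y\quad\text{for all }\lambda.$$
Call it *lowering* if the same holds with $\lambda-\nu$ in place of $\lambda+\nu$.

**Lemma 1.** *Let $U,V\in\mathcal C$ and $X,Y\in\mathcal D$. A module map $N:U\otimes X\to V\otimes Y$ that is raising or lowering is zero.*

*Proof.* Transposing $(\mathrm{ev}_V\otimes Y)(V^*\otimes N)$ gives a module map
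$$V^*\otimes U\to\operatorname{Hom}_{\mathbb C}(X,Y),\qquad f\otimes u\mapsto\big(x\mapsto(f\otimes Y)N(u\otimes x)\big).$$
Its image $I$ is a quotient of $V^*\otimes U$, so $I\in\mathcal C$.

Suppose $N$ is raising. If $f$ has weight $-\xi$ and $u$ has weight $\lambda$, then $f\otimes u$ maps to zero unless $\xi-\lambda>0$. So every weight of $I$ has the form $\eta=-\sum n_i\alpha_i\ne0$ with $n_i\ge0$. No such weight is dominant, because
$$0<(\eta,\eta)=-\sum n_i(\eta,\alpha_i).$$
Hence $I=0$, and so $N=0$. If $N$ is lowering, the same argument shows that $I$ has no antidominant weight. ∎

Call a module map $c:X\otimes Y\to Y\otimes X$ a **crossing** for $(X,Y)$ if
$$(c-\pi)(X_\lambda\otimes Y_\xi)\subset\bigoplus_{\nu>0}Y_{\xi-\nu}\otimes X_{\lambda+\nu}\quad\text{for all }\lambda,\xi.$$
Since total weight is preserved, it is enough that $c-\pi$ strictly raises the $X$-weight, or that it strictly lowers the $Y$-weight.

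**Proposition 2.** *A pair $(X,Y)$ with a member in $\mathcal C$ has at most one crossing. If every such pair has one, these crossings form a small braiding.*

*Proof.* **Invertibility.** Let $U\in\mathcal C$. A crossing for $(U,X)$ has the form $\pi(1+T)$, with $T$ a raising operator on $U\otimes X$. A crossing for $(X,U)$ has the form $(1+T)\pi$, with $T$ a lowering operator on $U\otimes X$. In both cases $T$ is nilpotent, as $U$ has finitely many weights. So $1+T$ has inverse $1-T+T^2-\cdots$.

**Naturality and uniqueness.** Let $f:U\to V$ be a morphism in $\mathcal C$ and $g:X\to Y$ one in $\mathcal D$. Take any crossings $c$ for $(U,X)$ and $c'$ for $(V,Y)$. The module map
$$c'^{-1}(g\otimes f)c-f\otimes g=(1+T')^{-1}(f\otimes g)(1+T)-f\otimes g$$
is raising, so it vanishes by Lemma 1. Likewise, for crossings $c$ for $(X,U)$ and $c'$ for $(Y,V)$, the module map $c'(g\otimes f)c^{-1}-f\otimes g$ is lowering and vanishes. This is naturality. Taking $f$ and $g$ to be identities gives uniqueness.

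**Hexagons.** The maps $\pi$ satisfy (1), because $(\cdot,\cdot)$ is bilinear. Expand each factor on the right of (1) as $\pi+(c-\pi)$. In the first equation we get $\pi_{X\otimes Y,Z}$ plus terms that strictly lower the $Z$-weight. In the second we get $\pi_{Z,X\otimes Y}$ plus terms that strictly raise it. So both right-hand sides are crossings, and (1) follows from uniqueness. ∎

**Proof of Theorem A.** If $X$ or $Y$ lies in $\mathcal C$, only finitely many $R_\nu$ act nontrivially on $X\otimes Y$. So $\pi R$ is defined, and it preserves total weight. Evaluating on weight vectors gives
$$\pi(E_i\otimes K_i^{-1}+1\otimes E_i)=(\Delta E_i)\pi,\qquad \pi(F_i\otimes1+K_i\otimes F_i)=(\Delta F_i)\pi.$$
By (3), $\pi R$ is a module map. By the weights of the $R_\nu$, it is a crossing. Apply Proposition 2. ∎

## 4. Existence without the $R$-matrix

Theorem A is now proved. This section shows that $R$ is needed only to write down the formula.

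Let $M(\lambda)$ be the Verma module, generated by the universal vector $v_\lambda$ of weight $\lambda$ killed by all $E_i$. It is spanned by monomials in the $F_i$ applied to $v_\lambda$, and $F_i^jv_\lambda\neq0$ for all $j$. We use the classical description of $\mathcal C$ [Ja, Ch. 5 and §6.26], which was not needed in §3:

> Every object of $\mathcal C$ is a direct sum of modules $L(\lambda)=M(\lambda)\big/\sum_i\mathbf U F_i^{\lambda(H_i)+1}v_\lambda$ with $\lambda\in P$ dominant.

**Proposition 3.** *Every pair with a member in $\mathcal C$ has a crossing.*

*Proof.* First consider a pair $(L,X)$ with $L=L(\lambda)$. Write $v=v_\lambda$, and write $m\mapsto\bar m$ for the quotient map $M(\lambda)\to L$.

**Construction on the Verma module.** Define $\phi:X\to X\otimes L$ by $\phi(x)=q^{(\lambda,\xi)}x\otimes\bar v$ for $x\in X_\xi$. It shifts weights by $\lambda$, and
$$E_i\,\phi(x)=q^{(\lambda,\xi+\alpha_i)}E_ix\otimes\bar v=\phi(E_ix).$$
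As $S(E_i)=-E_iK_i^{-1}$, this says that $\phi$ is a highest weight vector of weight $\lambda$ in $\operatorname{Hom}_{\mathbb C}(X,X\otimes L)$. Transposing the map $v\mapsto\phi$ gives a module map $c:M(\lambda)\otimes X\to X\otimes L$.

For $m$ of weight $\eta$, commutation with $F_i$ reads
$$c(F_im\otimes x)=(F_i\otimes1+K_i^{-1}\otimes F_i)\,c(m\otimes x)-q^{-(\eta,\alpha_i)}c(m\otimes F_ix).\tag{4}$$
Induction on monomials in the $F_i$ now gives
$$c(m\otimes x)\equiv q^{(\eta,\xi)}x\otimes\bar m\quad\text{modulo }\ \bigoplus_{\nu>0}X\otimes L_{\eta+\nu}.$$
Indeed, the only term of (4) whose $L$-weight does not exceed $\eta-\alpha_i$ is $q^{(\eta,\xi)}K_i^{-1}x\otimes F_i\bar m$. So $c$ yields a crossing, provided it descends to $L\otimes X$.

**Descent.** The kernel of the transpose of $c$ is a submodule of $M(\lambda)$. It therefore suffices to fix $i$, put $n=\lambda(H_i)$, and prove $c(F_i^{n+1}v\otimes x)=0$. Iterating (4) and using $F_i^{n+1}\bar v=0$ gives
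$$c(F_i^{n+1}v\otimes x)=\sum_{k=0}^n a_k(\xi)\,F_i^{n+1-k}x\otimes F_i^k\bar v\qquad(x\in X_\xi),\tag{5}$$
where the $a_k$ are continuous functions on $\mathfrak h^*$ that do not depend on $X$ or $x$.

To compute them, take $X=M(\xi)$ and $x=v_\xi$, with $\xi$ in the dense set where $[\xi(H_i)-r]_i\ne0$ for $0\le r\le n$. By (2), $E_i$ kills $F_i^{n+1}v\otimes x$, so it kills the sum in (5). Suppose $k$ is the largest index with $a_k(\xi)\neq0$. Applying $E_i$ to the sum and taking the component in $X\otimes L_{\lambda-k\alpha_i}$ gives
$$a_k(\xi)\,E_iF_i^{n+1-k}x\otimes K_iF_i^k\bar v=0.$$
Both tensor factors are nonzero by (2), a contradiction. So all $a_k$ vanish on a dense set, hence everywhere, and $c$ descends.

**General pairs.** Direct sums give crossings for all $(U,X)$ with $U\in\mathcal C$. The automorphism
$$\omega:\quad E_i\leftrightarrow F_i,\qquad K_i\mapsto K_i^{-1},\qquad H_i\mapsto-H_i$$
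reverses the coproduct, and twisting a module by it negates the weights. So if $c$ is a crossing for $(U^\omega,X^\omega)$, then $s\,c\,s$ is a crossing for $(X,U)$. ∎

## 5. Proof of Theorem B

### Setting

As in [FRS], let $\mathcal D$ now be the closed braided category of topologically free $U_\hbar\mathfrak g$-modules, and $\mathcal C$ its rigid subcategory of modules of finite rank. The coend $\mathcal L\in\mathcal D$ carries the universal dinatural family $i_U:U^*\otimes U\to\mathcal L$, for $U\in\mathcal C$.

Tensoring on either side preserves colimits, since $\mathcal D$ is closed and braided. So maps out of $\mathcal L\otimes\mathcal L$ are determined by their composites with the $i_U\otimes i_W$. The unit of $\mathcal L$ is $i_{\mathbf 1}$. With $(U\otimes W)^*=W^*\otimes U^*$, its product is defined by
$$m_{\mathcal L}(i_U\otimes i_W)=i_{U\otimes W}\,(c_{U^*\otimes U,W^*}\otimes W).\tag{6}$$

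A *quantum moment map* is an algebra morphism $\mu:\mathcal L\to A$ whose components $b_U=\mu i_U$ satisfy
$$m_A(b_U\otimes A)=m_A(A\otimes b_U)\,\tau_U,\qquad \tau_U=(c_{A,U^*}^{-1}\otimes U)(U^*\otimes c_{U,A}).\tag{7}$$

Let $A=\operatorname{End}_{\mathbb C[[\hbar]]}(V)$, with evaluation $a:A\otimes V\to V$. Transposition $b\mapsto a(b\otimes V)$ is a bijection $\mathcal D(Z,A)\to\mathcal D(Z\otimes V,V)$, and the transpose of $m_A$ is $a(A\otimes a)$.

In [FRS], $\mu i_U(f\otimes u)$ is defined by viewing $u\otimes\mathrm{id}_V$ in $U\otimes A\cong\operatorname{Hom}(V,U\otimes V)$, composing with the double braiding, and contracting with $f$. This is the formula in Theorem B.

### Proof

For $U\in\mathcal C$ and $X\in\mathcal D$, put
$$e_{U,X}=c_{X,U}c_{U,X},\qquad t_{U,X}=(\mathrm{ev}_U\otimes X)(U^*\otimes e_{U,X}):U^*\otimes U\otimes X\to X.$$
The maps $t_{U,X}$ are natural in $X$ and dinatural in $U$. Let $b_U:U^*\otimes U\to A$ have transpose $t_{U,V}$. The $b_U$ are dinatural, so they define the morphism $\mu$ of the theorem. It preserves the unit because $t_{\mathbf 1,V}=\mathrm{id}_V$.

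Naturality of $c_{X,-}$ with respect to $\mathrm{ev}_U$, together with (1), gives
$$(\mathrm{ev}_U\otimes X)(U^*\otimes c_{X,U})(c_{X,U^*}\otimes U)=X\otimes\mathrm{ev}_U.\tag{8}$$

**The moment map equation.** By (1),
$$e_{U,A\otimes V}=(c_{A,U}\otimes V)(A\otimes e_{U,V})(c_{U,A}\otimes V).$$
With (8), this gives $t_{U,A\otimes V}=(A\otimes t_{U,V})(\tau_U\otimes V)$. Naturality of $t_{U,-}$ with respect to $a$ now yields
$$t_{U,V}(U^*\otimes U\otimes a)=a\,t_{U,A\otimes V}=a\,(A\otimes t_{U,V})(\tau_U\otimes V).$$
The outer terms are the transposes of the two sides of (7).

**Multiplicativity.** Put $Z=U^*\otimes U$ and $t=t_{U,V}$. By (1),
$$e_{U\otimes W,V}=(U\otimes c_{V,W})(e_{U,V}\otimes W)(U\otimes c_{W,V}).$$
Hence $t_{U\otimes W,V}=(\mathrm{ev}_W\otimes V)(W^*\otimes g)$, where
$$g=c_{V,W}(t\otimes W)(Z\otimes c_{W,V})=(W\otimes t)(c_{Z,W}\otimes V)(Z\otimes e_{W,V}).$$
The second equality is naturality of $c_{-,W}$ with respect to $t$, followed by (1). Applying (8) to $\mathrm{ev}_W$ and the object $Z$, we obtain
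$$t_{U\otimes W,V}\,(c_{Z,W^*}\otimes W\otimes V)=t\,(Z\otimes t_{W,V}).$$
By (6), the left side is the transpose of $\mu\,m_{\mathcal L}(i_U\otimes i_W)$. The right side is the transpose of $m_A(b_U\otimes b_W)$. So $\mu$ is an algebra morphism, and Theorem B is proved. ∎

Every braiding used in this proof has an argument in $\mathcal C$. The proof therefore applies to any small braiding for which $\mathcal C$ is rigid, $\mathcal L$ exists and is preserved by tensoring, and $V$ has an internal endomorphism object.
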